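\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ee}{\mathbf e}
\newcommand{\Res}[1]{\underset{#1}{\mathrm{Res}}\,}
\newcommand{\tphi}[3]{\,_{2}\varphi_{1}\!\left( \genfrac{.}{.}{0pt}{}{#1}{#2}\,;q,#3 \right)}

\begin{document}
\title[The Al-Salam--Chihara moment problem]{The $q$-hypergeometric and Pearson solutions to the Al-Salam--Chihara moment problem}
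\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We diagonalize the $q$-hypergeometric difference operator on $-q^\N\cup zq^\Z$ for every $z$ with a positive weight and every self-adjoint boundary condition that couples the two lattices. Each case gives a unitary transform and a solution of the $q^{-1}$-Al-Salam--Chihara moment problem. The dilation invariant boundary conditions give a two-parameter family of solutions in closed product form. We also determine all solutions that satisfy the Pearson equation near infinity, and show that the product solutions are extreme points among them.
\end{abstract}

\maketitle

\section{Introduction}
Every solution of an indeterminate moment problem is a spectral measure of a self-adjoint extension of the Jacobi operator, provided that the extension may act on a larger Hilbert space. Few of these measures can be written down. One way to find some is to continue the three-term recurrence relation to a larger lattice. If the resulting operator can be diagonalized, one obtains a solution together with an orthogonal basis of its $L^2$-space that contains the polynomials. Koelink and Stokman \cite{KS} did this for the continuous dual $q^{-1}$-Hahn polynomials, and Groenevelt \cite{G} for the Al-Salam--Chihara polynomials in base $q^{-1}$.

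The operator in \cite{G} is the $q$-hypergeometric difference operator $L$ on $-q^\N\cup zq^\Z$, $z>0$, with one particular boundary condition at $0$. The main result \cite[Theorem 6.2]{G} is an explicit unitary transform for $z=1$, and it gives one solution of the moment problem. For other $z$ the eigenvalues are described as zeros of a sum of theta products. These zeros are assumed to be simple, and it is remarked that explicit expressions for them do not seem possible.

In this paper we prove unitarity for every $z$, positive or negative, for which the weight is positive, and for every self-adjoint boundary condition that couples the two lattices (Theorem \ref{thm:main}). The result holds in the whole indeterminate range of the parameters $A,B$ of the polynomials, and no assumption on the zeros is needed. If the boundary condition commutes with the dilation $x\mapsto qx$, the solution has the weight function
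\begin{equation}\label{eq:intro}
\frac{AB\,(q,AB)_\infty\,\te(t_1t_2,\frac{t_1}A,\frac{t_1}B,\frac{t_2}A,\frac{t_2}B)}{\te(\frac{t_1t_2}{AB})}\,
\frac{(\la^{\pm2})_\infty}{(A\la^{\pm1},B\la^{\pm1})_\infty\,\te(t_1\la^{\pm1},t_2\la^{\pm1})}
\end{equation}
on the unit circle, and explicit masses on the geometric progressions through two free parameters $t_1,t_2$. This covers the boundary condition of \cite{G} for every $z>0$, and $t_1,t_2$ are then given by an elliptic integral. For $z>0$, no other coupling has a sequence of mass points that is geometric with ratio a power of $q$ (Theorem \ref{thm:rigid}).

The measures \eqref{eq:intro} satisfy a Pearson equation near infinity, and we determine all solutions with this property (Theorem \ref{thm:Pearson}). In particular, the equation near infinity already fixes the density on $(-2,2)$. If $B=\overline A$, all such solutions are averages of the measures \eqref{eq:intro} (and of one discrete measure if $A=B$).

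The indeterminate range and the discrete solutions \eqref{eq:AI} are due to Askey and Ismail \cite{AI}. The Nevanlinna parametrization was studied by Chihara and Ismail \cite{CI}. Other orthogonality relations, mostly for the companion family in the variable $\la-\la^{-1}$, are in \cite{BI}, \cite{ChI}, \cite{CK}, \cite{Is}, \cite{CV}. To our knowledge, the case in \cite{G} is the only member of the family \eqref{eq:intro} in the literature. Our use of Casorati determinants and the Green kernel follows \cite{KS}, \cite{G}. Koelink \cite{K} treated the self-adjoint extensions of a $q$-hypergeometric operator on a single lattice, and found two $q$-quadratic grids of eigenvalues in a special case. The idea of labelling an extension by one of its eigenvalues, at the cost of inverting an elliptic function, is from Ismail and Masson \cite{IM} and Ismail and \v Stampach \cite{IS}. Solutions singled out by a Pearson equation were studied by Christiansen \cite{Chr} for the Stieltjes--Wigert polynomials. Our extreme points are analogous to those for functions with positive real part on an annulus, see Heins \cite{H}.

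Section \ref{sec:prelim} collects facts on theta functions and the polynomials. In Section \ref{sec:L} we find the self-adjoint realizations of $L$, in Section \ref{sec:eig} the eigenfunctions, and in Section \ref{sec:spec} the spectral measure. Section \ref{sec:transform} contains the main theorem on the transform, and Section \ref{sec:Pearson} the classification results.

\subsection{Notations and conventions}
We fix $0<q<1$, and write $\N=\{0,1,\ldots\}$, $\T$ for the unit circle and $\mu(\la)=\la+\la^{-1}$. Solutions of the moment problem are measures in the variable $\mu$, but functions of $\mu$ are written as functions of $\la$.

\section{Preliminaries}\label{sec:prelim}
In this section we fix the notation for the special functions and for the moment problem.

\subsection{Theta functions}
We follow \cite{GR} but omit the base: $(x)_n=\prod_{j=0}^{n-1}(1-xq^j)$ and
\begin{equation}\label{eq:triple}
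\te(x)=(x)_\infty(q/x)_\infty=\frac1{(q)_\infty}\sum_{n\in\Z}(-x)^nq^{n(n-1)/2}.
\end{equation}
Several arguments, or an exponent with $\pm$, denote a product. We often use
\[
\te(q^nx)=(-x)^{-n}q^{-n(n-1)/2}\te(x),\qquad \te(1/x)=-\te(x)/x .
\]
For $b\in\C^*$ let $\mathcal T_b$ be the space of holomorphic functions on $\C^*$ with $\Theta(q\la)=b(q\la)^{-2}\Theta(\la)$. It has dimension two, and $\Theta\in\mathcal T_b$ is determined by its Laurent coefficients of $\la^0$ and $\la^{-1}$. Each $\Theta\in\mathcal T_b$ has a zero $t_1$, and for any such zero $\Theta$ is a multiple of $\te(t_1/\la,t_2/\la)$ with $t_1t_2=b$.

\subsection{Al-Salam--Chihara polynomials}
Throughout, $a\in\R$ with $0<a^2<1$, and either $s\in\T$, or $s\in\R$ with $q<s^2<1$. The values $s=\pm1$ are allowed. Put
\[
A=as,\qquad B=a/s,\qquad \sigma=s+s^{-1},\qquad w_0=(a^2)_\infty/(q)_\infty ,
\]
so that $|A|<1$ and $|A|\le|B|<q^{-1/2}$. Define polynomials $p_n$ in $\mu$ by $p_0=1$ and
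\begin{equation}\label{eq:rec}
(1-q^n)p_{n-1}-\sigma p_n+(1-a^2q^n)p_{n+1}=-aq^n\mu\, p_n,\qquad n\in\N.
\end{equation}
Then $a^np_n$ is the Al-Salam--Chihara polynomial $P_n(\la;1/B,1/A;q^{-1})$ of \cite{G}. Up to $s\leftrightarrow1/s$, our conditions on $s$ describe exactly the indeterminate case \cite[Theorem 3.2]{AI}. Let $\ell$ be the functional on polynomials with $\ell(p_n)=\delta_{n,0}$. A \emph{solution} is a positive measure on $\R$ that represents $\ell$. The recurrence is equivalent to the generating function
\begin{equation}\label{eq:gen}
\sum_{n=0}^\infty\frac{(a^2)_n}{(q)_n}p_n(\la)\xi^n=\frac{g_\la(\xi)}{(s\xi,\xi/s)_\infty},\qquad g_\la(\xi)=(a\la\xi,a\xi/\la)_\infty .
\end{equation}

We will use the functions $\Pi(\la)=(A\la^{\pm1},B\la^{\pm1})_\infty$, $\rho(t)=\te(t/A,t/B)$ and
\begin{equation}\label{eq:v}
v(t)=w_0(1-t^2)\frac{(qt/A,qt/B)_\infty}{(At,Bt)_\infty}=a^2w_0\,(t^{-2}-1)\frac{\rho(t)}{\Pi(t)} .
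\end{equation}
If $s\in\T$, then $\rho\ge0$ on $\R^*$. If $s$ is real, then $\rho<0$ exactly on the open intervals with endpoints $Aq^n,Bq^n$, $n\in\Z$.

The discrete orthogonality relation of Askey and Ismail \cite[(3.82)]{AI}, see \cite[\S5]{CG} for the normalization, states that
\begin{equation}\label{eq:AI}
\ell(p)=\sum_{n=0}^\infty p(Aq^n)\,v(Aq^n)\,s^{2n}q^{n^2}
\end{equation}
for $a,s>0$ and $qs^2<1$. For $p=p_m$ both sides are holomorphic in $q^{1/2}<|s|<q^{-1/2}$, and the formula is invariant under $(a,s)\mapsto(-a,-s)$. So \eqref{eq:AI} holds for all our parameters, and also with $s$ replaced by $1/s$. For real $s$ the masses are positive, and we obtain solutions $\nu_A$ and $\nu_B$.

\section{The difference operator $L$}\label{sec:L}
In this section we describe the self-adjoint realizations of $L$ by means of boundary values at $0$.

Call $z\in\R^*$ \emph{admissible} if $(1+qx)(1+a^2x)>0$ for all $x\in zq^\Z$. Every $z>0$ is admissible, and negative admissible $z$ exist exactly when $a^2>q^2$. Fix an admissible $z$, let $\eps$ be its sign, and put
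\[
I_0=-q^\N,\qquad I_1=zq^\Z,\qquad I=I_0\cup I_1 .
\]
The union is disjoint.

\begin{Def}
For a function $f$ on $I$,
\[
(Lf)(x)=\frac{(1+x)f(x/q)-\sigma f(x)+(1+a^2x)f(qx)}{ax},
\]
where the first term is absent for $x=-1$.
\end{Def}

On $I_0$ the equation $Lf=\mu f$ is \eqref{eq:rec}. The weight $w(x)=w_0(-qx)_\infty/(-a^2x)_\infty$ satisfies $(1+a^2x)w(x)=(1+qx)w(qx)$, so admissibility means that it is finite and positive on $I$. We have $w(-q^n)=(a^2)_n/(q)_n$, and for $x=zq^{-n}$, $n\to\infty$,
\begin{equation}\label{eq:K}
|x|w(x)=Ka^{-2n}\bigl(1+\mathcal O(q^n)\bigr),\qquad K=\eps w_0\frac{\te(-z)}{\te(-a^2z)}>0 .
\end{equation}
Let $\mathcal L^2$ be the Hilbert space with inner product $\langle f,g\rangle=\sum_{x\in I}f(x)\overline{g(x)}\,|x|w(x)$, and let $\mathcal D=\{f\in\mathcal L^2\mid Lf\in\mathcal L^2\}$. The Casorati determinant
\[
D(f,g)(x)=a^{-1}(1+a^2x)w(x)\bigl(f(x)g(qx)-f(qx)g(x)\bigr)
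\]
satisfies, with the convention $D(f,g)(-1/q)=0$,
\begin{equation}\label{eq:Lagrange}
xw(x)\bigl((Lf)g-f(Lg)\bigr)(x)=D(f,g)(x/q)-D(f,g)(x).
\end{equation}
Hence it is constant on each lattice for two solutions of $Lf=\mu f$.

Let $U$ be the two-dimensional space of sequences $(u_n)_{n\in\Z}$ with $u_{n-1}-\sigma u_n+u_{n+1}=0$. It is closed under complex conjugation. It carries the nondegenerate form and the shift
\[
[u,u']=u_nu'_{n+1}-u_{n+1}u'_n,\qquad (Tu)_n=u_{n-1}.
\]
The form does not depend on $n$, and $T$ is a real non-scalar map with eigenvalues $s^{\pm1}$. All $u\in U$ satisfy $u_n=\mathcal O(n|s|^{-n})=o(q^{-n/2})$ as $n\to\infty$.

\begin{lemma}\label{lem:bv}
For $f\in\mathcal D$ there are unique $\Ga_0f,\Ga_1f\in U$ such that, as $n\to\infty$,
\[
f(-q^n)=(\Ga_0f)_n+o(q^{n/2}),\qquad f(zq^n)=(\Ga_1f)_n+o(q^{n/2}).
\]
The map $(\Ga_0,\Ga_1):\mathcal D\to U\oplus U$ is onto. For $f,g\in\mathcal D$, $D(f,g)(x)$ tends to $a^{-1}w_0[\Ga_jf,\Ga_jg]$ as $x\to0$ in $I_j$, and
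\begin{equation}\label{eq:Green}
\langle Lf,g\rangle-\langle f,Lg\rangle=a^{-1}w_0\bigl([\Ga_0f,\overline{\Ga_0g}]-\eps[\Ga_1f,\overline{\Ga_1g}]\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Write $f_n=f(tq^n)$ with $t\in\{-1,z\}$. Both $f_n$ and $(Lf)_n$ are $o(q^{-n/2})$, so
\[
r_n:=f_{n-1}-\sigma f_n+f_{n+1}=tq^n\bigl(a(Lf)_n-f_{n-1}-a^2f_{n+1}\bigr)=o(q^{n/2}).
\]
Let $y\in U$ have $y_0=0$ and $y_1=1$. Since $\sum_{j\ge1}|y_j|q^{j/2}<\infty$, the sum $R_n=\sum_{j\ge1}y_jr_{n+j}$ is $o(q^{n/2})$, and $R_{n-1}-\sigma R_n+R_{n+1}=r_n$. So $f-R$ agrees with an element of $U$. If $u\in U$ is $o(q^{n/2})$, then $[u,u']=0$ for all $u'$, which proves uniqueness. For surjectivity take $f_n=u_n$ for large $n$ and $f=0$ elsewhere. The limit of $D(f,g)$ at $0$ follows from the asymptotics. By \eqref{eq:K}, $f(zq^{-n})=o(|a|^n)$, so $D(f,g)$ tends to $0$ at infinity. Summing \eqref{eq:Lagrange} gives \eqref{eq:Green}.
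\end{proof}

The boundary values depend only on the restriction to a neighbourhood of $0$, and we use them also for functions that belong to $\mathcal D$ only there. A \emph{coupling} is a real linear map $M:U\to U$ with $\det M=\eps$. Let $L_M$ be the restriction of $L$ to
\[
\mathcal D_M=\{f\in\mathcal D\mid \Ga_1f=M\Ga_0f\}.
\]
The dilation $f\mapsto f(\cdot/q)$ acts on boundary values as $T$. So the boundary condition is dilation invariant if and only if $MT=TM$.

\begin{theorem}
Each $L_M$ is self-adjoint. Every self-adjoint restriction of $(L,\mathcal D)$ is either a direct sum of operators on $I_0$ and $I_1$, or it becomes some $L_M$ after the functions on $I_1$ are multiplied by a constant of modulus one.
\end{theorem}
\begin{proof}
The operator $(L,\mathcal D)$ is the adjoint of $L$ on the finitely supported functions. By Lemma \ref{lem:bv} its self-adjoint restrictions correspond to the two-dimensional subspaces $\Lambda\subset U\oplus U$ on which the form \eqref{eq:Green} vanishes. The graph of a coupling is such a subspace. If $\Lambda$ contains a vector $(0,u)\ne0$, then the second component of every element of $\Lambda$ is a multiple of $\overline u$. Hence $\Lambda$ is a direct sum of two lines. Otherwise $\Lambda$ is the graph of a map $M'$ with $\eps[M'u,\overline{M'u'}]=[u,\overline{u'}]$. Then $|\det M'|=1$ and $\overline{M'}=\eps M'/\det M'$. If $\det M'=\eps e^{2i\alpha}$, then $e^{-i\alpha}M'$ is a coupling.
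\end{proof}

\section{Eigenfunctions of $L$}\label{sec:eig}
In this section we compute the boundary values of the eigenfunctions. We write them as functions of $T$, so that $s=\pm1$ needs no separate treatment.

For $F$ holomorphic near $s^{\pm1}$ put $\partial F=(F(s)-F(1/s))/(s-1/s)$, which is read as $F'(s)$ if $s=\pm1$. Then $F(T)-(\partial F)T$ is a scalar. In particular $F(T)=F(s)$ if $F(\xi)=F(1/\xi)$. Define $\ee\in U$ by the case $F=1$ of
\begin{equation}\label{eq:e}
(F(T)\ee)_n=-\sum_{\xi\in\{s,1/s\}}\mathrm{Res}\ \frac{(q)_\infty F(\xi)\,\xi^{-n-1}}{(s\xi,\xi/s)_\infty}.
\end{equation}
The formula then holds for all $F$, as one sees by reducing $F$ modulo $(\xi-s)(\xi-1/s)$. For $s\ne\pm1$ we have $\ee_n=s^{-n}/(s^2)_\infty+s^n/(s^{-2})_\infty$, which gives $[T\ee,\ee]=-1/(qs^{\pm2})_\infty$. By continuity this is also true for $s=\pm1$. Hence $\ee$ is a cyclic vector for $T$. Since $[Tu,u']=[u,T^{-1}u']$,
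\begin{equation}\label{eq:bracket}
[g(T)\ee,h(T)\ee]=-\frac{\partial\bigl(g(\xi)h(1/\xi)\bigr)}{(qs^{\pm2})_\infty}.
\end{equation}

For $u\in U$ and $x=tq^n$ with $t\in\{-1,z\}$ and $|x|<1/q$, define
\begin{equation}\label{eq:psi}
\psi_\la[u](x)=\sum_{j=0}^\infty(-qx)^j\left(\frac{(a\la T^{-1},a\la^{-1}T^{-1})_j}{(qsT^{-1},qs^{-1}T^{-1})_j}\,u\right)_{\!n}.
\end{equation}
Comparing powers of $x$ shows that $L\psi_\la[u]=\mu(\la)\psi_\la[u]$ for $|x|<1$. On $I_1$ we extend $\psi_\la[u]$ by this equation. The function $\psi_\la[u]$ has boundary value $u$ and is entire in $\mu$. It is real if $u$ and $\mu$ are real. By dimension, every solution on $I_1$, and every function on $I_0$ that solves the equation for $x\neq-1$, is of this form. The boundary value $u$ of such a function $f$ is determined by $a^{-1}w_0[u,u']=D(f,\psi_\la[u'])$, $u'\in U$. So it is holomorphic in $\la$ whenever $f$ is.

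In the same way, as in \cite{G},
\[
\Psi_\la(x)=(a\la)^{-n}\tphi{A\la,B\la}{q\la^2}{-\frac q{a^2x}},\qquad x=zq^n,\quad |x|>q/a^2,
\]
extends to a solution on $I_1$. It is holomorphic in $0<|\la|<q^{-1/2}$ and meromorphic in $\C^*$, with poles only in $\la^2\in q^{-1-\N}$. As $\Psi_\la(zq^{-n})\sim(a\la)^n$, it is square summable exactly when $|\la|<1$. Letting $x\to\infty$ and using \eqref{eq:K} gives
\begin{equation}\label{eq:DPsi}
D(\Psi_{1/\la},\Psi_\la)=\eps K(\la^{-1}-\la).
\end{equation}

\begin{Def}
For a coupling $M$ we put $\phi_\la(-q^n)=p_n(\la)$ on $I_0$, and $\phi_\la=\psi_\la[M\Ga_0\phi_\la]$ on $I_1$.
\end{Def}

So $\phi_\la$ solves $Lf=\mu(\la)f$ on all of $I$ and satisfies the boundary condition. Up to a constant it is the only such function. It is entire in $\mu$, real for real $\mu$, and not identically zero on $I_1$.

\begin{lemma}\label{lem:values}
With $g_\la$ as in \eqref{eq:gen} and $h_\la(\xi)=(a\la\xi,q\la\xi/a)_\infty\,\te(-az\xi/\la)$,
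\[
\Ga_0\phi_\la=\frac{g_\la(T)\ee}{(a^2)_\infty},\qquad \Ga_1\Psi_\la=\frac{h_\la(T)\ee}{(q\la^2)_\infty\,\te(-a^2z)} .
\]
\end{lemma}
\begin{proof}
Write the coefficient of $\xi^n$ in \eqref{eq:gen} as a contour integral. Enlarge the contour to a circle of radius between $q^{-1/2}$ and $|s|/q$. Only the poles $s^{\pm1}$ are crossed, so \eqref{eq:e} gives $w(-q^n)p_n=(g_\la(T)\ee)_n/(q)_\infty+o(q^{n/2})$. Since $w(-q^n)=w_0+\mathcal O(q^n)$, the first formula follows.

For the second we may assume that $\la$ is small. Let $\sum_{n\in\Z}f_n\xi^n$ be the Laurent series in $|a\la|<|\xi|<|s|$ of
\[
F(\xi)=\frac{(q)_\infty\,h_\la(\xi)}{(s\xi,\xi/s,a\la\xi,a\la/\xi)_\infty}.
\]
One checks that $(\xi-\sigma+\xi^{-1})F(\xi)=-z\bigl(q\xi-a\mu+a^2/(q\xi)\bigr)F(q\xi)$. This says that $f(zq^n)=f_n$ solves $Lf=\mu f$. Enlarging the contour gives $\Ga_1f=h_\la(T)\ee/(A\la,B\la)_\infty$. Shrinking it past the pole $a\la$ gives
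\[
f_{-n}\sim(a\la)^n\,\frac{(q\la^2)_\infty\te(-a^2z)}{(A\la,B\la)_\infty},\qquad n\to\infty.
\]
Hence $D(f,\Psi_\la)=0$, so $f$ is a multiple of $\Psi_\la$, and the multiple is the constant just found.
\end{proof}

Define $J(\la)=\eps D(\phi_\la,\Psi_\la)$ on $I_1$, and define $c$ by $J(\la)=K(\la^{-1}-\la)c(1/\la)$. By \eqref{eq:DPsi},
\begin{equation}\label{eq:cexp}
\phi_\la=c(\la)\Psi_\la+c(1/\la)\Psi_{1/\la}\quad\text{on }I_1,\qquad \la^2\notin q^\Z .
\end{equation}
Lemmas \ref{lem:bv} and \ref{lem:values} give the $c$-function for every coupling:
\begin{equation}\label{eq:c}
c(1/\la)=\frac{\la\,[Mg_\la(T)\ee,h_\la(T)\ee]}{a\,(a^2,\la^2)_\infty\,\te(-z)} .
\end{equation}

\section{The spectral decomposition of $L$}\label{sec:spec}
In this section we determine the spectral measure $E$ of $L_M$, and then factorize the $c$-function for the dilation invariant couplings.

Let $S$ be the set of zeros of $J$ in $0<|\la|<1$. For $\la\in S$ there is $\kappa_\la\ne0$ with $\Psi_\la=\kappa_\la\phi_\la$ on $I_1$. Define $d_y$ by $\langle f,d_y\rangle=f(y)$, and let $\nu=\nu_{z,M}$ be the probability measure $\langle E(\cdot)d_{-1},d_{-1}\rangle$.

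\begin{prop}\label{prop:E}
The zeros in $S$ are real and simple, and $J$ has no zeros on $\T\setminus\{\pm1\}$. We have
\begin{equation}\label{eq:nu}
\int f\,d\nu=\frac1{2\pi}\int_0^\pi f(e^{i\om})W(e^{i\om})\,d\om+\sum_{\la\in S}f(\la)\hat W(\la),
\end{equation}
where
\[
W(\la)=\frac1{Kc(\la)c(1/\la)},\qquad \hat W(\la)=\frac{\kappa_\la(1-\la^{-2})}{J'(\la)} .
\]
If $\la^2\notin q^\Z$, then $\hat W(\la)=-\Res{\la'=\la}W(\la')/\la'$. Moreover, for $x,y\in I$,
\begin{equation}\label{eq:Exy}
d\langle E\,d_y,d_x\rangle=\phi_\la(x)\phi_\la(y)\,d\nu .
\end{equation}
\end{prop}
\begin{proof}
If $\la\in S$, then $\phi_\la$ is an eigenvector of $L_M$, so $\la$ is real. For $\la\in\T\setminus\{\pm1\}$ the function $\phi_\la$ is real, while $\Psi_\la$ and $\overline{\Psi_\la}=\Psi_{1/\la}$ are independent. So $J(\la)\neq0$.

Let $\chi_\la$ be the function with $\chi_\la(-1)=0$, $(L-\mu)\chi_\la=d_{-1}$ and $\Ga_1\chi_\la=M\Ga_0\chi_\la$. It is entire in $\mu$. By \eqref{eq:Lagrange}, $D(\chi_\la,\phi_\la)=1$ on $I_0$, and therefore $D(\chi_\la,\phi_\la)=\det M=\eps$ on $I_1$. If $J(\la)\ne0$, there is a unique $m(\la)$ such that $\Xi_\la=\chi_\la+m(\la)\phi_\la$ is a multiple of $\Psi_\la$ on $I_1$. Taking the determinant with $\phi_\la$ gives
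\begin{equation}\label{eq:Xi}
\chi_\la+m(\la)\phi_\la=-\Psi_\la/J(\la)\quad\text{on }I_1 .
\end{equation}

Order $I$ by $-1\prec-q\prec\cdots\prec zq\prec z\prec z/q\prec\cdots$. For nonreal $\la$ with $|\la|<1$ put $G_y(x)=\phi_\la(x)\Xi_\la(y)$ if $x\preceq y$, and $G_y(x)=\phi_\la(y)\Xi_\la(x)$ if $y\preceq x$. Then $G_y\in\mathcal D_M$, and $(L-\mu)G_y$ vanishes away from $y$. Its value at $y$ is $-D(\Xi_\la,\phi_\la)/(yw(y))$ for $y\in I_0$ and $D(\Xi_\la,\phi_\la)/(yw(y))$ for $y\in I_1$. Both equal $1/(|y|w(y))$, so $(L-\mu)G_y=d_y$. Hence
\[
\langle(L_M-\mu)^{-1}d_y,d_x\rangle=m(\la)\phi_\la(x)\phi_\la(y)+\text{an entire function of }\mu .
\]
For $x=y=-1$ the entire function is zero, so $m$ is the Stieltjes transform of $\nu$. Stieltjes inversion now gives \eqref{eq:Exy}.

For $\la=e^{i\om}$, $0<\om<\pi$, compute $D(\Xi_\la,\Xi_{1/\la})$ from both sides of \eqref{eq:Xi}. By \eqref{eq:DPsi},
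\[
m(e^{-i\om})-m(e^{i\om})=\frac{2iK\sin\om}{|J(e^{i\om})|^2}=\frac{iW(e^{i\om})}{2\sin\om}.
\]
As $m$ is continuous up to $\T\setminus\{\pm1\}$, this gives the part of $\nu$ in $(-2,2)$. There is no mass at $\pm2$. Indeed, $\phi_{\pm1}\in\mathcal L^2$ would give $D(\phi_{\pm1},\Psi_{\pm1})=0$ by \eqref{eq:K}, whereas $\Psi_{\pm1}$ is not square summable.

Finally, by \eqref{eq:Xi} the poles of $m$ in $0<|\la|<1$ are the zeros of $J$, with the same orders. Poles of a Stieltjes transform are simple, so the zeros are simple. The residue of $m$ is $-\kappa_\la/J'(\la)$, which gives the mass $\kappa_\la\mu'(\la)/J'(\la)$. If $\la^2\notin q^\Z$, then $\kappa_\la=1/c(\la)$ by \eqref{eq:cexp}, and the residue formula follows.
\end{proof}

Call a pair $(t_1,t_2)$ of nonzero real numbers \emph{admissible} if
\begin{equation}\label{eq:pair}
z=-t_1t_2/a^2\ \text{ is admissible}\quad\text{and}\quad t_1t_2\,\rho(t_1)\rho(t_2)<0 .
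\end{equation}
For instance, all pairs $t_1>0>t_2$ with $\rho(t_1),\rho(t_2)>0$ are admissible. Put
\[
k_{t_1,t_2}(\xi)=\xi^{-1}\te(t_1\xi/a,t_2\xi/a),\qquad N=|\rho(t_1)\rho(t_2)|^{1/2},\qquad M_{t_1,t_2}=N^{-1}k_{t_1,t_2}(T).
\]
Since $\det k_{t_1,t_2}(T)=\rho(t_1)\rho(t_2)$, the map $M_{t_1,t_2}$ is a coupling.

\begin{prop}\label{prop:factor}
The couplings that commute with $T$ are the maps $\pm M_{t_1,t_2}$, where $(t_1,t_2)$ is admissible and $t_1t_2=-a^2z$. For $M=M_{t_1,t_2}$,
\begin{equation}\label{eq:cprod}
c(1/\la)=\frac{\la\,(A\la,B\la)_\infty\,\te(t_1/\la,t_2/\la)}{aN\,(a^2,\la^2)_\infty}.
\end{equation}
\end{prop}
\begin{proof}
The maps that commute with $T$ form the two-dimensional algebra $\C[T]$. By \eqref{eq:bracket},
\[
[k(T)g_\la(T)\ee,h_\la(T)\ee]=-\frac{(A\la,B\la)_\infty}{(qs^{\pm2})_\infty}\,\Theta_k(\la),\qquad
\Theta_k(\la)=\partial\Bigl(k(\xi)\,\te\Bigl(\frac{a\xi}\la,-\frac{az}{\xi\la}\Bigr)\Bigr).
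\]
Here $k(T)\mapsto\Theta_k$ is a linear map $\C[T]\to\mathcal T_{-a^2z}$. We claim that for all complex $t_1,t_2$ with $t_1t_2=-a^2z$,
\begin{equation}\label{eq:Weier}
\Theta_{k_{t_1,t_2}}(\la)=-(qs^{\pm2})_\infty\,\te(-z)\,\te(t_1/\la,t_2/\la).
\end{equation}
At $\la=t_1$ the function under $\partial$ is $-(t_1/a)\te(a\xi^{\pm1}/t_1,t_2\xi^{\pm1}/a)$, which is invariant under $\xi\mapsto1/\xi$. So the left side vanishes at $t_1$, and it is a multiple of $\te(t_1/\la,t_2/\la)$. For generic parameters we find the constant by putting $\la=B$, where the term with $\xi=1/s$ vanishes. The general case follows by continuity. Now \eqref{eq:cprod} follows from \eqref{eq:c}.

Since $\te(-z)\ne0$, \eqref{eq:Weier} shows that $k(T)\mapsto\Theta_k$ is onto, hence bijective. Let $M=k(T)$ be a coupling. The zeros of $\Theta_k$ near $0$ lie in $S$, so all its zeros are real. Thus $M$ is a multiple of $k_{t_1,t_2}(T)$ with $t_1,t_2$ real. The multiple is real because $M$ is. The condition $\det M=\eps$ then gives \eqref{eq:pair} and $M=\pm M_{t_1,t_2}$.
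\end{proof}

The pair can be computed from the coupling. Put
\begin{gather*}
Y_0(x)=\sum_{n\in\Z}(-1)^nq^{n^2}x^{2n},\qquad Y_1(x)=\sum_{n\in\Z}(-1)^nq^{(n+1/2)^2}x^{2n+1},\\
\vartheta_2=\sum_{n\in\Z}q^{(n+1/2)^2},\qquad\vartheta_3=\sum_{n\in\Z}q^{n^2}.
\end{gather*}

\begin{prop}\label{prop:elliptic}
Let $z>0$ and let $M=k(T)$ be a coupling, with $k$ a real polynomial. Then $M=\pm M_{t_1,t_2}$ with $t_1=a\sqrt z\,e^y$ and $t_2=-a\sqrt z\,e^{-y}$, where
\[
y=\int_0^r\frac{dx}{\sqrt{(\vartheta_2^2+\vartheta_3^2x^2)(\vartheta_3^2+\vartheta_2^2x^2)}},\qquad
r=\frac{\partial\bigl(k(\xi)Y_1(\xi/\sqrt z)\bigr)}{\partial\bigl(k(\xi)Y_0(\xi/\sqrt z)\bigr)}\in\R\cup\{\infty\}.
\]
\end{prop}
\begin{proof}
By \eqref{eq:triple}, the coefficients of $\la^0$ and $\la^{-1}$ in $(q)_\infty^2\,\te\bigl(a\sqrt z\,x/\la,-a\sqrt z/(x\la)\bigr)$ are $Y_0(x)$ and $-a\sqrt z\,q^{-1/4}Y_1(x)$. Take $x=\xi/\sqrt z$ and $x=e^y$. It follows that $\Theta_k$ is a multiple of $\te(t_1/\la,t_2/\la)$ exactly when $f(y):=Y_1(e^y)/Y_0(e^y)$ equals $r$. In Jacobi's notation $f(y)=i\vartheta_1(-iy)/\vartheta_4(-iy)$. Hence $f(0)=0$, $f'(0)>0$ and $f'^2=(\vartheta_2^2+\vartheta_3^2f^2)(\vartheta_3^2+\vartheta_2^2f^2)$, see \cite[\S21.6]{WW}. So $f$ increases from $-\infty$ to $\infty$ between its poles $\pm\frac12\log q$, and the integral is its inverse function.
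\end{proof}

\section{The integral transform}\label{sec:transform}
In this section we state and prove the main result. For finitely supported $f$ on $I$, and for $g\in L^2(\nu_{z,M})$, define
\[
(\mathcal Ff)(\la)=\sum_{x\in I}f(x)\phi_\la(x)\,|x|w(x),\qquad (\mathcal Gg)(x)=\int g(\la)\phi_\la(x)\,d\nu_{z,M}.
\]

\begin{theorem}\label{thm:main}
Let $z$ be admissible and let $M$ be a coupling.
\begin{enumerate}[(i)]
\item $\mathcal F$ extends to a unitary operator $\mathcal L^2\to L^2(\nu_{z,M})$ with inverse $\mathcal G$, and it transforms $L_M$ into multiplication by $\mu$. The measure is given by \eqref{eq:nu} and \eqref{eq:c}.
\item For $M=\pm M_{t_1,t_2}$ write $\nu_{t_1,t_2}$ for the measure. Then $W$ is the function \eqref{eq:intro}, and $S$ consists of the points of $t_1q^\Z\cup t_2q^\Z$ in $(-1,1)$, together with $1/B$ if $|B|>1$. For $\la\in S\cap t_1q^\Z$,
\begin{equation}\label{eq:mass}
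\hat W(\la)=v(\la)\,\frac{\rho(t_2)}{\te(t_2/\la,\,t_2\la/a^2)},
\end{equation}
and likewise with $t_1$ and $t_2$ interchanged. If $|B|>1$, then
\[
\hat W(1/B)=\frac{a^2\,(B^{-2})_\infty\,\te(t_1t_2,t_1/A,t_2/A)}{(s^2)_\infty\,\te(t_1t_2/a^2,Bt_1,Bt_2)} .
\]
\end{enumerate}
\end{theorem}

Since $\mathcal Fd_x=\phi_\bullet(x)$, we obtain the following.

\begin{cor}
The functions $\phi_\bullet(x)$, $x\in I$, form an orthogonal basis of $L^2(\nu_{z,M})$ with squared norms $1/(|x|w(x))$. In particular $\nu_{z,M}$ is a solution of the moment problem,
\[
\int p_np_m\,d\nu_{z,M}=\delta_{n,m}\frac{(q)_n}{q^n(a^2)_n},
\]
and the $\phi_\bullet(x)$ with $x\in I_1$ form a basis of the orthogonal complement of the polynomials.
\end{cor}

\begin{rem}
For $M=k(T)$ and $s\neq\pm1$, the complementary functions at $x=zq^n$, $|x|<1/q$, are
\[
\phi_\la(x)=\sum_{\xi=s^{\pm1}}k(\xi)\,\frac{(a\xi\la^{\pm1})_\infty}{(a^2,\xi^2)_\infty}\,\xi^{-n}\tphi{a\la/\xi,a/(\la\xi)}{q/\xi^2}{-qx}.
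\]
The kernel of \cite{G} is the case $k=1$. (For real $s$ it is in general unbounded near $0$, so the domain used there should be read as $\Ga_1f=\Ga_0f$.) Proposition \ref{prop:elliptic} thus gives the discrete spectrum left open in \cite{G} for every $z>0$. For $z=1$ and $k=1$ we have $r=\infty$, and the two progressions are $\pm aq^{1/2+\Z}$. This is the case of \cite[Theorem 6.2]{G}.
\end{rem}

\begin{rem}
Let $s\ne\pm1$ be real and $a^2>q^2$. Then there are negative admissible $z$, and there are couplings of determinant $-1$ that commute with $T$. By \eqref{eq:pair}, $t_1$ and $t_2$ then both have the sign of $A$. These solutions are supported on a half-line.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:Exy}, $\langle\mathcal Fd_y,\mathcal Fd_x\rangle=\langle d_y,d_x\rangle$, so $\mathcal F$ extends to an isometry. By the spectral theorem, $g\mapsto g(L_M)d_{-1}$ is an isometry $L^2(\nu)\to\mathcal L^2$ that intertwines multiplication by $\mu$ with $L_M$. By \eqref{eq:Exy} with $y=-1$ this isometry is $\mathcal G$, and $\mathcal G=\mathcal F^*$. An isometry whose adjoint is an isometry is unitary. This proves (i).

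For (ii), the formulas for $W$ and $S$ follow from \eqref{eq:cprod} and
\[
\frac{N^2}K=\frac{\rho(t_1)\rho(t_2)\,\te(t_1t_2)}{w_0\,\te(t_1t_2/a^2)} .
\]
If $|B|>1$, then $q<B^{-2}<1$, so $\hat W(1/B)$ is given by the residue formula.

The residue formula does not apply when $\la^2\in q^\Z$, so we compute the other masses directly. Replacing $(t_1,t_2)$ by $(t_1q^n,t_2q^{-n})$ changes $M$ at most by a sign, and it does not change \eqref{eq:mass}. We may therefore assume $\la=t_1$. Then
\[
k_{t_1,t_2}(\xi)\,g_\la(\xi)=-(\la/a)\,(a\xi^{\pm1}/\la)_\infty\,h_\la(\xi).
\]
Lemma \ref{lem:values} and \eqref{eq:cprod} give
\[
\kappa_\la=-\frac{aN\,(a^2)_\infty}{\la\,(A/\la,B/\la,q\la^2)_\infty\,\te(t_1t_2)},\qquad
J'(\la)=\frac{K\,(q,q,A\la,B\la)_\infty\,\te(t_2/\la)}{a\la N\,(a^2,q\la^2)_\infty}.
\]
Inserting these in $\hat W(\la)$ and using \eqref{eq:v} gives \eqref{eq:mass}.
\end{proof}

\section{Pearson solutions}\label{sec:Pearson}
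In this section we find all solutions that satisfy the Pearson equation near infinity, and we decide which of the $\nu_{z,M}$ are among them.

The polynomials $p_n$ are eigenfunctions of the operator
\[
f\mapsto\alpha(\la)\bigl(f(\la/q)-f(\la)\bigr)+\alpha(1/\la)\bigl(f(q\la)-f(\la)\bigr),\qquad
\alpha(\la)=\frac{(1-\la/A)(1-\la/B)}{(1-\la^2)(1-\la^2/q)},
\]
see \cite[\S2]{CK}. For a solution $\nu$, let $\tilde\nu$ be the measure on $0<|t|<1$ that corresponds under $\mu$ to the part of $\nu$ outside $[-2,2]$. We call $\nu$ a \emph{Pearson solution} if
\[
\alpha(qt)\,d\tilde\nu(qt)=\alpha(1/t)\,d\tilde\nu(t)\qquad\text{for all sufficiently small }|t| .
\]
This is the condition for the operator to be symmetric on functions supported near $\mu=\infty$. We have $\alpha(1/t)/\alpha(qt)=qa^{-2}t^2v(qt)/v(t)$. So the condition says that $\tilde\nu=v\tau$ near $0$, for a unique positive Radon measure $\tau$ on $\R^*$ with
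\begin{equation}\label{eq:scale}
d\tau(qt)=qa^{-2}t^2\,d\tau(t).
\end{equation}
We call $\tau$ the \emph{tail} of $\nu$. By \eqref{eq:mass} and \eqref{eq:AI}, the measures $\nu_{t_1,t_2}$ and, for real $s$, $\nu_A$ and $\nu_B$ are Pearson solutions. For all of them $\tilde\nu=v\tau$ holds on $0<|t|<q^{1/2}$.

Let $\mathcal M$ be the set of positive measures satisfying \eqref{eq:scale} and
\begin{equation}\label{eq:cond}
\int d\tau=\sum_{n\in\Z}s^{2n}q^{n^2},\qquad\int t\,d\tau=A\sum_{n\in\Z}s^{2n}q^{n^2+n}.
\end{equation}
For $\tau\in\mathcal M$ put
\[
W_\tau(\la)=a^2w_0\,\frac{(1-\la^2)(1-\la^{-2})}{\Pi(\la)}\int_{\R^*}\frac{\rho(t)\,d\tau(t)}{(1-t\la)(1-t/\la)},
\]
and define
\begin{equation}\label{eq:nutau}
\int f\,d\nu_\tau=\frac1{2\pi}\int_0^\pi f(e^{i\om})W_\tau(e^{i\om})\,d\om+\int_{0<|t|<1}f(t)v(t)\,d\tau(t)+\gamma f(B).
\end{equation}
Here $\gamma=0$ if $|B|<1$, and otherwise $\gamma$ is chosen so that the total mass is $1$. If $|B|>1$, then $v$ has a pole at $1/B$, and finiteness of $\nu_\tau$ is understood to include $\tau(\{1/B\})=0$.

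\begin{theorem}\label{thm:Pearson}
\begin{enumerate}[(i)]
\item The Pearson solutions are exactly those $\nu_\tau$, $\tau\in\mathcal M$, that are finite positive measures. The tail of $\nu_\tau$ is $\tau$.
\item Every $\nu_{t_1,t_2}$, and for real $s$ also $\nu_A$ and $\nu_B$, is an extreme point of the set of Pearson solutions.
\item If $\tau\in\mathcal M$ is carried by $\{\rho\ge0\}$, then $\nu_\tau$ is finite and positive. It is an average of measures $\nu_{t_1,t_2}$ with $t_1>0>t_2$ and, for real $s$, of $\nu_A$ and $\nu_B$. These are the only extreme points with such a tail.
\item If $s\in\T$ or $|B|\le q$, then every Pearson solution is as in (iii).
\end{enumerate}
\end{theorem}

Thus for $s\in\T$ the map $\tau\mapsto\nu_\tau$ is an affine bijection from all of $\mathcal M$ onto the Pearson solutions. For real $s$ with $|B|>q$ there can be further extreme points, such as the half-line solutions above, and we do not list them all.

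We first reformulate \eqref{eq:cond}. Let $\Omega=\{t\in\R\mid q<|t|\le1\}$. By \eqref{eq:scale},
\begin{equation}\label{eq:unfold}
\int_{\R^*}H\,d\tau=\int_\Omega H^\sharp\,d\tau,\qquad H^\sharp(t)=\sum_{n\in\Z}H(tq^n)\,(t/a)^{2n}q^{n^2}.
\end{equation}
For $H=1$ and $H=t$ the functions $H^\sharp$ form a basis of $\mathcal T_{qa^2}$. Hence \eqref{eq:cond} is equivalent to
\begin{equation}\label{eq:cond2}
\int_\Omega\Theta\,d\tau=\Theta(A)\qquad\text{for all }\Theta\in\mathcal T_{qa^2}.
\end{equation}
The function $\Theta_*(t)=\rho(t)/t$ lies in $\mathcal T_{qa^2}$ and vanishes at $A$, while $1^\sharp(A)>0$. So \eqref{eq:cond} also says that $\int_\Omega\Theta_*\,d\tau=0$ and that $\tau$ has the prescribed total mass.

\begin{lemma}\label{lem:necessary}
The tail $\tau$ of a Pearson solution $\nu$ belongs to $\mathcal M$.
\end{lemma}
\begin{proof}
By \eqref{eq:scale} the moments $m_n=\int t^{-n}d\tau$, $n\in\Z$, are finite, and $m_n=q^{1-n}a^{-2}m_{n-2}$. Hence $m_n=\beta_n|a|^{-n}q^{-n^2/4}$, where $\beta_n$ depends only on the parity of $n$. The same is true for $\int|t|^{-n}d\tau$. Since $v(t)=w_0+\mathcal O(t)$, there is a constant $C$ such that, as $n\to\infty$,
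\begin{align*}
\ell(\la^n+\la^{-n})=\int(\la^n+\la^{-n})\,d\nu&=w_0m_n+\mathcal O\Bigl(\int|t|^{1-n}d\tau\Bigr)+\mathcal O(C^n)\\
&=\bigl(w_0\beta_n+o(1)\bigr)|a|^{-n}q^{-n^2/4}.
\end{align*}
So $\beta_0$ and $\beta_1$ are determined by $\ell$. By \eqref{eq:AI}, the same computation applies to the complex measure $\sum_{n\in\Z}s^{2n}q^{n^2}\delta_{Aq^n}$, which also satisfies \eqref{eq:scale}. The two measures therefore have the same moments, and this gives \eqref{eq:cond}.
\end{proof}

Let $Q=1$ if $|B|<1$, and $Q=\mu-\mu(B)$ if $|B|\ge1$. Then $Q/\Pi$ is holomorphic near $\T$, and $Qv$ is holomorphic near the punctured closed unit disc. Let $\eta_\tau$ be the signed measure given by the first two terms of \eqref{eq:nutau}, with $W_\tau$ and $v$ replaced by $QW_\tau$ and $Qv$.

\begin{lemma}\label{lem:sufficient}
If $\tau\in\mathcal M$, then $\int p\,d\eta_\tau=\ell(Qp)$ for every polynomial $p$.
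\end{lemma}
\begin{proof}
Put $P=Qp$ and $G(\la)=(1-\la^2)(1-\la^{-2})P(\la)/\Pi(\la)$. Near $\T$ we have $G=\sum_n G_n\la^n$ with $G_{-n}=G_n$. Define
\[
C(t)=\frac1{4\pi i}\int_\T\frac{G(\la)}{(1-t\la)(1-t/\la)}\frac{d\la}\la,\qquad
H(t)=a^2w_0\,\rho(t)C(t)+\mathbf 1_{|t|<1}\,v(t)P(t).
\]
For real $t$ we have $|1-te^{i\om}|\ge\max(1,|t|)|\sin\om|$, so the integrand is $\mathcal O(1/(1+t^2))$, uniformly in $\la$. The measure $|\rho|\tau$ is multiplied by $q$ under $t\mapsto qt$, so $\int|\rho|(1+t^2)^{-1}d\tau<\infty$. Fubini's theorem gives $\int p\,d\eta_\tau=\int H\,d\tau$.

Expanding the kernel, we find
\[
(1-t^2)C(t)=\begin{cases}\frac12G_0+\sum_{n\ge1}G_nt^n,&|t|<1,\\[1mm]
-\frac12G_0-\sum_{n\ge1}G_nt^{-n},&|t|>1.\end{cases}
\]
Both series vanish at $t=\pm1$, because $G$ does. So both branches of $C$ continue holomorphically across $\T$, and the inner one exceeds the outer one by $G(t)/(1-t^2)$. By \eqref{eq:v}, $a^2w_0\rho(t)G(t)/(1-t^2)=-v(t)P(t)$. Hence $H$ extends holomorphically from $\C^*\setminus\T$ to $\C^*$. By dominated convergence the extension agrees with the original definition at $t=\pm1$.

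We have $\rho(tq^n)(t/a)^{2n}q^{n^2}=q^n\rho(t)$. Also $C$ is bounded at $0$ and is $\mathcal O(t^{-2})$ at infinity, and $vP$ has at most a pole at $0$. So the series $H^\sharp$ converges locally uniformly on $\C^*$, and $H^\sharp\in\mathcal T_{qa^2}$. By \eqref{eq:unfold} and \eqref{eq:cond2}, $\int H\,d\tau=H^\sharp(A)$. Now $\rho$ vanishes on $Aq^\Z$, and $vP$ vanishes at the points $Aq^n$, $n<0$, that lie in the unit disc. Thus $H^\sharp(A)$ is the right side of \eqref{eq:AI} for $P$, which is $\ell(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Pearson}]
(i) If $\nu_\tau$ is finite and positive, then $Q\nu_\tau=\eta_\tau$. By Lemma \ref{lem:sufficient} and the choice of $\gamma$ it is a solution, and its tail is $\tau$. Conversely, let $\nu$ be a Pearson solution with tail $\tau$. Then $\tau\in\mathcal M$ by Lemma \ref{lem:necessary}. The measure $Q\nu-\eta_\tau$ has compact support, and its moments vanish by Lemma \ref{lem:sufficient}. Hence it is zero. If $|B|>1$, then $a^2>q$ and $(Qv)(1/B)\ne0$, while $Q\nu$ has no mass at $\mu(B)$. So $\tau(\{1/B\})=0$ in that case. Dividing by $Q$ and comparing total masses gives $\nu=\nu_\tau$.

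(ii) A measure in $\mathcal M$ carried by $t_1q^\Z\cup t_2q^\Z$ is unique. Indeed, $\int_\Omega\Theta_*\,d\tau=0$ fixes the ratio of its two masses in $\Omega$, and the total mass fixes the scale. The same holds for a single progression $Aq^\Z$ or $Bq^\Z$. Now use (i).

(iii) Let $\Omega_\pm=\{t\in\Omega\mid\pm t>0,\ \rho(t)>0\}$. The integrals of $|\Theta_*|$ over $\Omega_+$ and over $\Omega_-$ have a common value $b$. If $b>0$, then
\[
\tau|_{\Omega_+\cup\Omega_-}=\frac1b\int_{\Omega_+}\int_{\Omega_-}\bigl(|\Theta_*(t_2)|\delta_{t_1}+|\Theta_*(t_1)|\delta_{t_2}\bigr)\,d\tau(t_2)\,d\tau(t_1).
\]
The measure in brackets annihilates $\Theta_*$. It is therefore a positive multiple of the tail of $\nu_{t_1,t_2}$, restricted to $\Omega$. If $b=0$, this part of $\tau$ is zero. The rest of $\tau$ is carried by the real zeros of $\rho$, so it is a nonnegative combination of the tails of $\nu_A$ and $\nu_B$. Hence $\tau$ is the integral of the tails of the listed solutions against a positive measure. All these tails have the same total mass as $\tau$, so this is a probability measure. The corresponding average of the solutions is a Pearson solution with tail $\tau$, and by (i) it equals $\nu_\tau$. If $\nu_\tau$ is extreme, then the average over every subset of positive measure equals $\nu_\tau$. So $\nu_\tau$ is one of the listed solutions.

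(iv) If $s\in\T$, then $\rho\ge0$ everywhere. Let $s\ne\pm1$ be real and $|B|\le q$. The open interval between $A/q$ and $B/q$ lies in $(-1,1)$, and $v<0$ there. So $\tau$ vanishes on this interval, and by \eqref{eq:scale} on all of $\{\rho<0\}$.
\end{proof}

Finally we show that the product form singles out the dilation invariant couplings.

\begin{theorem}\label{thm:rigid}
For an admissible $z$ and a coupling $M$ the following are equivalent:
\begin{enumerate}[(i)]
\item $MT=TM$, that is, $M=\pm M_{t_1,t_2}$;
\item $\nu_{z,M}$ is a Pearson solution;
\item $S$ contains a progression $\{tq^{ln}\mid n\in\N\}$ with an integer $l\ge1$ and $\rho(t)\ne0$.
\end{enumerate}
If $z>0$, the condition $\rho(t)\ne0$ may be omitted.
\end{theorem}
\begin{proof}
We have seen that (i) implies (ii). Assume (ii). The tail is atomic by \eqref{eq:nu}. It has an atom $t$ with $\rho(t)\ne0$, since otherwise $W=W_\tau=0$ on $\T$. This gives (iii).

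Assume that $S$ contains $\{tq^{ln}\mid n\in\N\}$, and put $r_\la(\xi)=(a\la\xi,q\la\xi/a)_\infty$. Then
\[
(q\la/A,q\la/B)_\infty\,g_\la(T)=r_\la(T)\,\te(aT/\la),\qquad h_\la(T)=r_\la(T)\,\te(-azT/\la).
\]
Put $Z=\te(aT/t)$, $Z'=\te(-azT/t)$ and $X_n=T^{ln}r_{tq^{ln}}(T)$. Both $Z$ and $Z'$ are nonzero, because the zeros of $\te$ are simple and $s^2\notin q^{\Z\setminus\{0\}}$. By \eqref{eq:c} and the quasi-periodicity of $\te$, the quadratic form
\[
X\mapsto[MXZ\ee,XZ'\ee]
\]
on the two-dimensional algebra $\C[T]$ vanishes at every $X_n$. As $n\to\infty$,
\[
X_{n+1}X_n^{-1}=T^l\Bigl(1+t\Bigl(a+\frac qa\Bigr)\frac{1-q^l}{1-q}\,q^{ln}\,T+\mathcal O(q^{2ln})\Bigr).
\]
The coefficient of $q^{ln}T$ is nonzero, so these quotients span infinitely many different lines. Then so do the $X_n$, and the quadratic form vanishes identically.

If $\rho(t)\ne0$, then $Z$ is invertible. Since $\ee$ is cyclic, we get $[Mu,Z'Z^{-1}u]=0$ for all $u\in U$. Every nonzero vector is then an eigenvector of $M^{-1}Z'Z^{-1}$, so this map is a nonzero scalar. Hence $M\in\C[T]$, which is (i).

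It remains to exclude $\rho(t)=0$ when $z>0$. In that case $s$ is real, $t$ has the sign of $A$ and $B$, and $Z$ is singular. The eigenvalues $\te(-zA/t)$ and $\te(-zB/t)$ of $Z'$ are positive, so $Z'$ is invertible. The same argument shows that $MZZ'^{-1}$ is a nonzero scalar, which contradicts the singularity of $Z$.
\end{proof}

In particular, a Pearson solution that is not extreme is not of the form $\nu_{z,M}$. For such solutions we do not have an explicit orthogonal basis.

\end{document}
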